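\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{subsection}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
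\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\title{Integral Springer Theorem for Quadratic Modules\\ over Rings of Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a noetherian ring and let $S=R[t]/(f)$, with $f$ monic of odd degree. Let $M$ be a projective quadratic $R$-module whose polar form has rank $\geq5$ modulo every maximal ideal. We prove that if $S\otimes_RM$ is split by a hyperbolic plane, then $M$ has an isotropic line which is regular outside a closed subset of codimension $3$. In particular, Springer's odd degree theorem holds for such $S$ and $M$ over every noetherian ring of dimension $\leq2$. The ring may be singular, and $2$ need not be invertible. The conditions on the dimension, on the rank and on $S$ are all necessary. We also show that the theorem of Hu, Liu and Xu on embeddings of arbitrary lattices characterizes Dedekind domains, and that its analogue for indefinite lattices fails over $\QQ[t]$.
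\end{abstract}

\section{Introduction}

By a theorem of Springer \cite{Spr52}, a quadratic form over a field which acquires a nontrivial zero in an extension of odd degree already has one over the ground field. This theorem has been carried over to two classes of rings.

The first is that of semilocal rings. Following work of Panin and Rehmann \cite{PR07} and of Panin and Pimenov \cite{PP10}, Gille and Neher \cite[Theorem 2.1]{GN21} proved that isotropy of a nonsingular form over a semilocal ring descends from any finite algebra of constant odd degree which is \'etale or generated by one element.

The second is that of Dedekind domains, where global obstructions appear. Xu \cite{X99} conjectured that embeddings into an indefinite lattice of rank $\geq3$ over the integers of a number field descend along extensions of odd degree, and He \cite{H23} proved this. For definite lattices there are counterexamples \cite{DKKY}. Hu, Liu and Xu \cite[Theorem 1.2]{HLX} proved the descent for isotropic lattices of rank $\geq3$ over any Dedekind domain containing $1/2$. These proofs rest on spinor genera and strong approximation, which are tools for dimension one.

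\begin{ques}\label{question}
What remains true of Springer's theorem over rings of dimension $\geq2$ which are not semilocal?
\end{ques}

Our main result concerns the original form of the theorem, the splitting of a hyperbolic plane. The terms in it are defined at the end of this section.

\begin{thm}\label{main}
Let $R$ be a noetherian ring, let $f\in R[t]$ be monic of odd degree, and put $S=R[t]/(f)$. Let $M$ be a quadratic $R$-module of polar rank $\geq5$ at every maximal ideal. Suppose that $S\otimes_RM$ is split by $H(L)$, where $L$ is an invertible $S$-module.
\begin{enumerate}
\item[(1)] There is an isotropic line $N_{S/R}(L)\to M$ which is regular at all primes of height $\leq2$, and at any finitely many prescribed maximal ideals.
\item[(2)] If $\dim R\leq2$, then $M$ is split by $H(N_{S/R}(L))$. In particular, if $S\otimes_RM$ is split by $H$, then so is $M$.
\end{enumerate}
\end{thm}

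For instance, a smooth quadric bundle over an affine surface, given by a unimodular form of rank $\geq5$, has a section as soon as it has one after an odd degree extension of the ground field (Corollary \ref{constant}). The proof of Theorem \ref{main} is completed in \S\;\ref{sec5.1}.

\begin{remark}\label{sharp}
None of the three restrictions in part (2) can be removed.

(1) The statement fails in dimension $3$, in every rank $\geq6$, for a cubic extension of the ground field (Example \ref{ex-dim}).

(2) It fails in dimension $2$, in every rank $\geq3$, for a cyclic \'etale cubic algebra which is not generated by one element (Example \ref{ex-mono}). So the two cases of the theorem of Gille and Neher behave differently over global bases.

(3) It fails in ranks $3$ and $4$ over a smooth affine surface (Example \ref{ex-rank}).
\end{remark}

For embeddings of arbitrary lattices the answer to Question \ref{question} is negative.

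\begin{thm}\label{dedekind}
Let $R$ be a noetherian domain containing $1/2$, with fraction field $F\neq R$. The following conditions are equivalent.
\begin{enumerate}
\item[(1)] $R$ is a Dedekind domain.
\item[(2)] Let $S$ be the integral closure of $R$ in any extension of $F$ of odd degree, and let $N,M$ be any projective quadratic lattices with $F\otimes_RM$ isotropic of dimension $\geq3$. If $S\otimes_RN$ embeds into $S\otimes_RM$, then $N$ embeds into $M$.
\end{enumerate}
\end{thm}

Here (1) $\Rightarrow$ (2) is the theorem of Hu, Liu and Xu, and only the converse is ours. The same construction shows that over $\QQ[t]$ their isotropy hypothesis cannot be weakened to isotropy at infinity, as it can over number fields (Example \ref{ex-indef}).

These results do not settle Question \ref{question} completely. We do not prove that several hyperbolic planes descend simultaneously. Nor do we decide whether the case $L=S$ of Theorem \ref{main}\,(2) extends to dimension $3$, or to all odd degree covers of a regular ring of dimension $2$.

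\medskip

The proof of Theorem \ref{main} uses no genus theory. Stability arguments in the style of Roy \cite{Roy68} do not apply either, since they need a Witt index larger than the dimension, and ours may be $1$. Instead we replace Springer's induction on the degree by a closed formula. An isotropic line over $S$ gives an alternating form on an $R$-module of odd rank, and the Pfaffians of this form give an isotropic line over $R$. The main work is to show that the formula degenerates only in codimension $3$ when the line over $S$ varies. For this we identify the radical of the alternating form with a space of sections of a vector bundle on $\PP^1$.

Several of the tools are classical. The bundle is a neighbour, in the sense of Kneser \cite{Kn57}, of a constant lattice over $k[t]$. The link between orthogonal bundles on curves, parity and Pfaffians goes back to the work of Mumford \cite{Mum71} and Harris \cite{Har82} on theta characteristics. For separable $f$ of degree $d$ over a field, our formula finds a rational curve through $d$ points of a quadric, a problem whose virtual count is treated by Buch and Pandharipande \cite{BP}.

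\medskip

The formula is derived in \S\;\ref{sec2} over an arbitrary ring, and its degeneracy locus is studied in \S\;\ref{sec3} over a field. In \S\;\ref{sec4} we move a given line into general position over a noetherian ring. The two theorems are proved in \S\S\;\ref{sec5.1} and \ref{sec5.2}, and the examples are in \S\;\ref{sec5.3}.

\bigskip

\noindent{\bf Notation and terminology.}
Rings are commutative, and $\kappa(\fp)$ denotes the residue field at a prime $\fp$. A \emph{quadratic module} over $R$ is a finitely generated projective module $M$ with a quadratic form $q:M\to R$. Its polar form is $b(x,y)=q(x+y)-q(x)-q(y)$. The \emph{polar rank} at $\fp$ is the rank of $b$ on $\kappa(\fp)\otimes_RM$. A lower bound for it at all maximal ideals holds at all primes. We call $M$ \emph{unimodular} if $b$ is a perfect pairing.

For a finitely generated projective module $P$, we write $H(P)$ for $P\oplus P^\vee$ with the form $(x,\varphi)\mapsto\varphi(x)$, and we write $H$ when $P$ is free of rank one. We say that $M$ is \emph{split by} $M_1$ if $M\cong M_1\perp M_2$ for some $M_2$.

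An \emph{isotropic line} is a linear map $e:L\to M$, with $L$ invertible, such that $q\circ e=0$. It is \emph{regular at} $\fp$ if the adjoint map $M\to L^\vee$, $x\mapsto b(x,e(\cdot))$, is surjective at $\fp$. It is \emph{regular} if this holds at every prime. When $L=R$ we identify $e$ with the vector $e(1)$.

If $S$ is a finite free $R$-algebra and $L$ is an invertible $S$-module, then its norm $N_{S/R}(L)$ is isomorphic to $\det_RL$. As in \cite{HLX}, a \emph{quadratic lattice} over a domain $R$ with fraction field $F$ is a finitely generated torsion-free module $M$ with a non-degenerate quadratic form on $F\otimes_RM$.

\section{A Pfaffian construction of isotropic lines}\label{sec2}

\subsection{Regular isotropic lines and hyperbolic planes}

Let $M$ be a quadratic module over a ring $A$. For a linear map $y:L\to M$ with $L$ invertible, let $q(y):L\to L^\vee$ be the linear map with $q(y)(a)(a)=q(y(a))$. In a local basis of $L$ it is multiplication by $q(y(1))$. The next lemma is standard.

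\begin{lemma}\label{split}
\begin{enumerate}
\item[(1)] $M$ is split by $H(L)$ if and only if there is a regular isotropic line $L\to M$.
\item[(2)] If $I\subseteq A$ is an ideal with $I^2=0$, then every regular isotropic line in $M/IM$ lifts to one in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Necessity is clear. Given a regular isotropic line $e$, choose a section $e':L^\vee\to M$ of its adjoint. Then $e'-e\circ q(e')$ is another section, and it is isotropic. Together with $e$ it embeds $H(L)$ into $M$. A unimodular submodule is an orthogonal summand.

(2) Lift the invertible module, and lift the line to any linear map $e$. The adjoint of $e$ is still surjective; let $e'$ be a section of it. Since $q(e)\equiv0\pmod I$, the map $e-e'\circ q(e)$ is another lift. It is isotropic, because locally $q(e-ce')=c-c+c^2q(e')=0$ for $c=q(e)\in I$.
\end{proof}

\subsection{The alternating form of a line}\label{sec2.2}

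In this subsection $R$ is any ring, $M$ is a quadratic $R$-module, and $f\in R[t]$ is monic of degree $d=2m+1$. Put
\[
S=R[t]/(f),\qquad \hS=R[t]/(f^2).
\]
Let $\rho:\hS\to R$ take a class to the coefficient of $t^{2d-1}$ in its representative of degree $<2d$. For $g\in S$, the element $\rho(fg)$ is the coefficient of $t^{d-1}$ in the representative of $g$ of degree $<d$. Hence
\begin{equation}\label{perfect}
S\times S\longrightarrow R,\qquad (g,g')\longmapsto\rho(fgg')
\end{equation}
is a perfect pairing: its matrix in the basis $1,t,\dots,t^{d-1}$ has ones on the antidiagonal and zeros above it.

Let $e:\hL\to\hS\otimes_RM$ be a regular isotropic line over $\hS$. The module $L=\hL/f\hL$ is projective of rank $d$ over $R$. For $a\in L$, let $\hat a\in\hL$ be a lift, and let $w_a\in M[t]$ be the unique polynomial with
\[
\deg w_a<d,\qquad w_a\equiv e(\hat a)\pmod f .
\]
Write $\ell(a)\in M$ for the coefficient of $t^{d-1}$ in $w_a$. Define an $R$-bilinear form on $L$ by
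\[
\Omega_e(a,a')=\rho\big(b(w_a,e(\hat a'))\big).
\]
As $b$ vanishes on the image of $e$, the linear form $b(w_a,e(\cdot))$ has values in $f\hS$. So the choice of $\hat a'$ does not matter.

\begin{prop}\label{alternating}
The form $\Omega_e$ is alternating. An element $a\in L$ lies in $\rad\Omega_e$ if and only if $b(w_a,e(\cdot))=0$ on $\hL$. In that case $q(w_a)=0$ in $R[t]$, and so $q(\ell(a))=0$.
\end{prop}
\begin{proof}
Write $w_a=e(\hat a)+fz$ in $\hS\otimes_RM$. Then
\begin{equation}\label{key}
q(w_a)=f\,b(z,e(\hat a))=b(w_a,e(\hat a))\quad\text{in }\hS .
\end{equation}
The polynomial $q(w_a)$ has degree $\leq2d-2$, so $\Omega_e(a,a)=\rho(q(w_a))=0$. The description of the radical follows from the perfectness of \eqref{perfect}. If $a$ is in the radical, then $f^2$ divides $q(w_a)$ by \eqref{key}, and the degree bound forces $q(w_a)=0$. The coefficient of $t^{2d-2}$ in $q(w_a)$ is $q(\ell(a))$.
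\end{proof}

An alternating form $\Omega$ on a projective module $P$ of odd rank $d$ has a \emph{Pfaffian map} $\pf(\Omega):\det P\to P$ (cf.\ \cite[\S\;2]{BE77}). In a local basis $x_1,\dots,x_d$ it is given by
\[
x_1\wedge\dots\wedge x_d\longmapsto\sum_i(-1)^{i+1}\operatorname{Pf}(\Omega_i)\,x_i,
\]
where $\Omega_i$ is the Gram matrix without its $i$-th row and column. Its image lies in $\rad\Omega$. Over a field, $\pf(\Omega)\neq0$ if $\dim\rad\Omega=1$, and $\pf(\Omega)=0$ if $\dim\rad\Omega\geq3$. We put
\[
u_e=\ell\circ\pf(\Omega_e):\ {\det}_RL\longrightarrow M .
\]
All these constructions commute with base change in $R$.

\begin{prop}\label{formula}
The map $u_e$ is an isotropic line. It is regular at every prime $\fp$ for which $\pf(\Omega_e)\otimes\kappa(\fp)\neq0$.
\end{prop}
\begin{proof}
The first assertion follows from Proposition \ref{alternating}. For the second we may assume that $R$ is a field and that $\rad\Omega_e$ is spanned by one element $a\neq0$. Suppose that $\ell(a)\in\rad b$. Since
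\[
w_{ta}=tw_a-f\ell(a),
\]
we get $b(w_{ta},e(\cdot))=t\,b(w_a,e(\cdot))=0$. Thus $ta\in\rad\Omega_e$, and $ta=ca$ for some $c\in R$. It follows that $(t-c)w_a=f\ell(a)$, so all coefficients of $w_a$ lie in $\rad b$. Then $e(\hat a)$ is orthogonal to $S\otimes_RM$ modulo $f$. As $e$ is regular, $a=0$, a contradiction.
\end{proof}

\section{Neighbours and the degeneracy locus over a field}\label{sec3}

In this section the base ring is a field $k$, and $V$ is a quadratic $k$-module of polar rank $n\geq5$. We keep the notation of \S\;\ref{sec2.2}, with $\hL=\hS$. The polynomial $f$ may have multiple roots.

Let $\cC$ be the $k$-variety of regular isotropic vectors in $\hS\otimes_kV$. The differential of $q:\hS\otimes_kV\to\hS$ at such a vector $e$ is the surjection $b(e,\cdot)$. So $\cC$ is smooth of pure dimension, with tangent spaces
\[
T_e\cC=\{z\in\hS\otimes_kV\mid b(e,z)=0\}.
\]
Let $\Delta\subseteq\cC$ be the closed subset where $\pf(\Omega_e)=0$. In \S\S\;\ref{sec3.1} and \ref{sec3.2} we assume that $k$ is algebraically closed.

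\subsection{The neighbour of a constant lattice}\label{sec3.1}

Put $W=V/\rad b$, so that $b$ is non-degenerate on the $n$-dimensional space $W$. A bar denotes the image in $W$. Let $O\subseteq k(t)$ be the ring of functions without poles at the roots of $f$. Then $O/f^2O=\hS$. Write $V_O=O\otimes_kV$ and $W_O=O\otimes_kW$.

Let $e\in\cC$, and use the same letter for a lift to $V_O$. Define $\Lambda_e$ to be the set of all $w/f$, where $w\in W_O$ satisfies
\begin{equation}\label{congruences}
w\wedge\bar e\equiv0\pmod f,\qquad b(w,\bar e)\equiv0\pmod{f^2}.
\end{equation}
Choose $e'\in V_O$ with $b(e,e')=1$. Since $b(e,e)\in f^2O$, there is a splitting $W_O=(O\bar e+O\bar e')\perp U$, and one finds
\[
\Lambda_e=(Of^{-1}\bar e+Of\bar e')\perp U .
\]
In particular $\Lambda_e$ is self-dual for $b$.

Let $\cE_e$ be the vector bundle on $\PP^1_k$ which is given by $\Lambda_e$ at the roots of $f$ and equals $\cO\otimes_kW$ elsewhere. For $j=0,1,2$ put
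\[
K_j(e)=H^0(\PP^1,\cE_e(-j\infty))
=\{w/f\mid w\in W[t],\ \deg w\leq d-j,\ w\text{ satisfies \eqref{congruences}}\}.
\]
By Grothendieck's theorem \cite{Gro57}, $\cE_e$ is a sum of line bundles of degrees $a_1\geq\dots\geq a_n$. So $k(t)\otimes_kW$ has a basis $s_1,\dots,s_n$ with
\begin{equation}\label{basis}
K_j(e)=\bigoplus_i\,\{gs_i\mid g\in k[t],\ \deg g\leq a_i-j\}.
\end{equation}
Self-duality gives $a_{n+1-i}=-a_i$.

\begin{lemma}\label{radical}
The map $a\mapsto\bar w_a/f$ is an isomorphism $\rad\Omega_e\to K_1(e)$. Hence $e\in\Delta$ if and only if $\dim K_1(e)\geq3$, and $\Delta$ is stable under multiplication by $\hS^\times$.
\end{lemma}
\begin{proof}
Since $\bar e$ belongs to a basis of $W_O$, the map $a\mapsto\bar w_a$ is a bijection from $S$ onto the set of $w\in W[t]$ of degree $<d$ which satisfy the first congruence in \eqref{congruences}. By Proposition \ref{alternating}, the second congruence says that $a\in\rad\Omega_e$. Neither congruence changes when $e$ is multiplied by a unit.
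\end{proof}

\subsection{The codimension estimate}\label{sec3.2}

\begin{prop}\label{codim}
Every irreducible component of $\Delta$ has codimension $\geq3$ in $\cC$.
\end{prop}
\begin{proof}
Give the component its reduced structure. Let $Z$ be a smooth dense open subset of it on which the dimensions of $K_0$, $K_1$ and $K_2$ are constant, and fix $e\in Z$. Let $\Theta\subseteq k(t)\otimes_k\bigwedge^2W$ be the $k$-span of the elements
\[
s\wedge s',\qquad s\in K_j(e),\quad s'\in K_{2-j}(e),\quad j=1,2 .
\]
We show that $\dim\Theta\geq3$, and that $T_eZ$ has codimension at least $\dim\Theta$ in $T_e\cC$.

\medskip
\noindent{\bf Step 1.} \emph{We have $\dim\Theta\geq3$.}

We use \eqref{basis}. If $a_1\leq1$, then $\dim K_1(e)\geq3$ gives $a_1=a_2=a_3=1$. So $\Theta$ contains $s_1\wedge s_2$, $s_1\wedge s_3$ and $s_2\wedge s_3$.

If $a_1\geq2$, then $s_1\in K_2(e)$. So $\Theta$ contains the independent elements $s_1\wedge t^rs_i$ with $2\leq i\leq n-1$ and $0\leq r\leq a_i$. The sequence $a_2,\dots,a_{n-1}$ is symmetric about $0$. Each zero in it contributes one such element, and each pair of opposite nonzero terms contributes at least two. Hence $\dim\Theta\geq n-2\geq3$.

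\medskip
\noindent{\bf Step 2.} \emph{The elements of $\Theta$ define independent linear forms on infinitesimal isometries.}

Let $\mathfrak g$ be the $O$-module of endomorphisms of $V_O$ spanned by the maps
\[
X_{x,y}:v\longmapsto b(v,y)x-b(v,x)y\qquad(x,y\in V_O).
\]
Every $X\in\mathfrak g$ satisfies $b(Xv,v)=0$ and induces an endomorphism of $W_O$. The map
\begin{equation}\label{onto}
\mathfrak g\longrightarrow T_e\cC,\qquad X\longmapsto Xe\bmod f^2,
\end{equation}
is surjective, since $X_{z,e'}\,e\equiv z\pmod{f^2}$ whenever $b(e,z)\equiv0\pmod{f^2}$.

For $g\in k(t)$, let $\Res_f(g)$ be the sum of the residues of $g\,dt$ at the roots of $f$. There is a $k$-linear map $\omega\mapsto\lambda_\omega$ from $\Theta$ to $\Hom_k(\mathfrak g,k)$ with
\[
\lambda_{s\wedge s'}(X)=\Res_f\,b(Xs,s').
\]
It is injective. Indeed,
\[
b(X_{x,y}s,s')=b(s,\bar y)\,b(s',\bar x)-b(s,\bar x)\,b(s',\bar y)
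\]
is, up to sign, the value on $(s\wedge s',\bar x\wedge\bar y)$ of the perfect pairing that $b$ induces on $\bigwedge^2W$. So if $\lambda_\omega=0$, then $\omega$ has no pole at a root of $f$. But $f^2\omega$ is a polynomial of degree $\leq2d-2$. Hence $\omega=0$.

\medskip
\noindent{\bf Step 3.} \emph{If $Xe\bmod f^2$ lies in $T_eZ$, then $\lambda_\omega(X)=0$ for all $\omega\in\Theta$.}

The space $fK_j(e)$ is the kernel of a linear map between fixed finite-dimensional spaces, and this map depends linearly on $e$. It has constant rank on the reduced variety $Z$, so its kernels form a vector bundle on $Z$.

Let $s=w/f\in K_j(e)$, and let $\varepsilon^2=0$. By the previous paragraph there is $w_1\in W[t]$ of degree $\leq d-j$ such that $w+\varepsilon w_1$ satisfies \eqref{congruences} with $(1+\varepsilon X)\bar e$ in place of $\bar e$. Apply $1-\varepsilon X$, which preserves $b$. We find that $w+\varepsilon(w_1-Xw)$ satisfies \eqref{congruences} for $\bar e$ itself. Thus
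\[
w_1/f-Xs\in\Lambda_e .
\]
Now let $s'=w'/f\in K_{2-j}(e)$. As $s'\in\Lambda_e$ and $b(\Lambda_e,\Lambda_e)\subseteq O$, we obtain
\[
\lambda_{s\wedge s'}(X)=\Res_f\frac{b(w_1,w')}{f^2}.
\]
The numerator has degree $\leq2d-2$, so there is no residue at infinity. The right-hand side therefore vanishes by the residue theorem.

\medskip

By Steps 2 and 3, the inverse image of $T_eZ$ under the surjection \eqref{onto} has codimension at least $\dim\Theta$. Step 1 finishes the proof.
\end{proof}

\subsection{The case of a finite field}

Over a finite field a bound on the codimension does not produce a rational point outside $\Delta$, so we exhibit one.

\begin{lemma}\label{finite}
If $k$ is finite, then $\cC(k)\not\subseteq\Delta$.
\end{lemma}
\begin{proof}
The space $V$ contains a unimodular subspace of dimension $n\geq5$. As $k$ is finite, it contains $H\perp H$. We identify the latter with $k^2\otimes k^2$, carrying the determinant form. Recall that $d=2m+1$, and put
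\[
\alpha=(1,t^m),\qquad e=\alpha\otimes\alpha\in\cC(k).
\]
Let $a\in\rad\Omega_e$. The polynomials $w_a$ and $e$ have coefficients in $k^2\otimes k^2$ and degree $\leq2m$. By Proposition \ref{alternating}, $q(w_a)=0$ and $b(w_a,e)=0$ in $k[t]$. So $w_a$ and $e$ span a space of singular $2\times2$ matrices over $k(t)$. Hence $w_a=\alpha\otimes\beta$ or $w_a=\beta\otimes\alpha$ for some $\beta\in k(t)^2$.

The entries of $\beta$ and $t^m\beta$ are entries of $w_a$, so $\beta$ is a polynomial vector of degree $\leq m$. Also $\beta\equiv a\alpha\pmod f$. Then $\det(\alpha,\beta)$ has degree $<d$ and is divisible by $f$, so it is zero. It follows that $\beta\in k\alpha$ and $a\in k$. Thus $\dim\rad\Omega_e=1$.
\end{proof}

\section{General position over noetherian rings}\label{sec4}

In this section $R$ is a noetherian ring.

\subsection{Sections avoiding a closed subset}

For $a\in R^N$ and a prime $\fp$, let $a(\fp)\in\kappa(\fp)^N$ be the reduction of $a$.

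\begin{lemma}\label{avoid}
Let $Z\subseteq\mathbb A^N_R$ be a closed subset whose fibres over $\Spec R$ have codimension $\geq c$. Assume that for every maximal ideal $\fm$ some point of $\kappa(\fm)^N$ lies outside $Z$. Let $\Sigma$ be a finite set of maximal ideals.

Then there is $a\in R^N$ such that $a(\fp)\notin Z$ whenever $\fp\in\Sigma$ or $\hgt\fp<c$.
\end{lemma}
\begin{proof}
Let $Z$ be defined by $r$ polynomials of degree $\leq D$, with $D\geq1$, and put $C=D^r$. By B\'ezout's inequality \cite[Example 8.3.1]{Ful}, every fibre of $Z$ has at most $C$ irreducible components. This remains true after any of the variables have been specialized.

Only finitely many maximal ideals have a residue field with at most $C$ elements. Indeed, they contain the ideal $I$ generated by all $x^{C!+1}-x$. Every prime containing $I$ has a finite quotient, so it is maximal, and $R/I$ is artinian. Let $T$ be the union of $\Sigma$ and this finite set. By the Chinese remainder theorem there is $a^0\in R^N$ with $a^0(\fm)\notin Z$ for all $\fm\in T$. We shall take $a\equiv a^0$ modulo each $\fm\in T$. So it remains to treat the part $Z_0$ of $Z$ lying over $\Spec R\setminus T$.

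For a point $z\in\mathbb A^N_R$ above $\fp$, put
\[
\delta(z)=\operatorname{trdeg}\big(\kappa(z)/\kappa(\fp)\big)-\hgt\fp .
\]
Then $\delta\leq N-c$ on $Z_0$. If $z'$ is a proper specialization of $z$ and lies above $\fp'$, the dimension inequality \cite[Theorem 15.5]{Mat} gives
\[
1+\operatorname{trdeg}\big(\kappa(z')/\kappa(\fp')\big)\leq\hgt(\fp'/\fp)+\operatorname{trdeg}\big(\kappa(z)/\kappa(\fp)\big).
\]
Since $\hgt(\fp'/\fp)\leq\hgt\fp'-\hgt\fp$, we get $\delta(z')\leq\delta(z)-1$.

We choose $a_1,\dots,a_N$ one after the other, so that $Z_j=Z_{j-1}\cap\{X_j=a_j\}$ contains no generic point of $Z_{j-1}$. There are finitely many such generic points. One lying above $\fp\notin T$ excludes at most one class of $a_j$ modulo $\fp$, and at most $C$ of them lie above a given $\fp$.

If $R/\fp$ is finite, it has more than $C$ elements, so we can prescribe an allowed class modulo $\fp$. These conditions and those at $T$ define a coset of an ideal $J$, which is a finite intersection of maximal ideals. For each remaining $\fp$, the image of $J$ in the infinite domain $R/\fp$ is a nonzero ideal, so $J\cap\fp$ has infinite index in $J$. A group is never a finite union of cosets of subgroups of infinite index \cite{Neu54}. Hence a suitable $a_j$ exists.

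By induction $\delta\leq N-c-j$ on $Z_j$. The points of $Z_N$ are the $a(\fp)\in Z$ with $\fp\notin T$, and for them $-\hgt\fp=\delta(a(\fp))\leq-c$.
\end{proof}

\subsection{Moving an isotropic line}

We return to the notation of \S\;\ref{sec2.2}.

\begin{prop}\label{moving}
Suppose that $M$ has polar rank $\geq5$ at every maximal ideal and that $\hS\otimes_RM=H(\hL)\perp M'$. Let $\Sigma$ be a finite set of maximal ideals of $R$.

Then there is a regular isotropic line $e:\hL\to\hS\otimes_RM$ such that $\pf(\Omega_e)\otimes\kappa(\fp)\neq0$ whenever $\fp\in\Sigma$ or $\hgt\fp\leq2$.
\end{prop}
\begin{proof}
Write vectors as triples $(\alpha,z,\beta)\in\hL\oplus M'\oplus\hL^\vee$. Put
\[
P=\Hom_{\hS}(\hL^\vee,M'),\qquad P'=\Hom_{\hS}(\hL,M').
\]
For $x\in P$ and $y\in P'$ define
\begin{align*}
e_y(\alpha)&=\big(\alpha,\ y(\alpha),\ -q(y)(\alpha)\big),\\
\tau_x(\alpha,z,\beta)&=\big(\alpha-b(z,x(\cdot))-q(x)(\beta),\ z+x(\beta),\ \beta\big).
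\end{align*}
Then $e_y$ is a regular isotropic line, and the Eichler transformation $\tau_x$ is an isometry with inverse $\tau_{-x}$. So $e_{x,y}=\tau_x\circ e_y$ is a regular isotropic line.

Choose an $R$-linear surjection $R^N\to P\oplus P'$. It turns $e_{x,y}$ into a family parametrized by $\mathbb A^N_R$. Let $Z\subseteq\mathbb A_R^N$ be the zero locus of $\pf(\Omega_{e_{x,y}})$. It suffices to check the hypotheses of Lemma \ref{avoid} with $c=3$. For this we may replace $R$ by a field $k$. Then $\hS$ is artinian, and we may take $\hL=\hS$.

Suppose that $k$ is algebraically closed, and fix $x$. The map
\[
\hS^\times\times P'\longrightarrow\cC,\qquad(\gamma,y)\longmapsto\gamma\,e_{x,y},
\]
is an open immersion. Its image consists of the $e$ for which the first coordinate of $\tau_{-x}(e)$ is a unit. By Lemma \ref{radical} and Proposition \ref{codim}, the set of $y$ with $e_{x,y}\in\Delta$ has codimension $\geq3$ in $P'$. As this holds for each $x$, the set $Z$ has codimension $\geq3$ in $\mathbb A^N_k$.

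If $k$ is any infinite field, it follows that $k^N\not\subseteq Z$. Suppose that $k$ is finite. By Lemma \ref{finite} there is $e=(\alpha,z,\beta)\in\cC(k)$ outside $\Delta$. It is enough to find $x\in M'$ such that the first coordinate
\[
\alpha+b(z,x)-\beta q(x)
\]
of $\tau_{-x}(e)$ is a unit, for then $e=\gamma\,e_{x,y}$ for some $\gamma$ and $y$. By the Chinese remainder theorem we may work over one residue field $k'$ of $\hS$. Assume that the expression vanishes for all $x\in k'\otimes M'$. Taking $x=0$ gives $\alpha=0$. Polarizing gives $\beta b=0$ on $k'\otimes M'$, where $b$ has rank $\geq3$, so $\beta=0$. Then $z\in\rad b$, which contradicts the regularity of $e$.
\end{proof}

\section{Proofs of the main theorems and some examples}

\subsection{Descent of hyperbolic planes}\label{sec5.1}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{split}, $\hS\otimes_RM$ is split by $H(\hL)$ for some invertible $\hS$-module $\hL$ lifting $L$. Choose $e$ as in Proposition \ref{moving}, with $\Sigma$ the prescribed set of maximal ideals. By Proposition \ref{formula}, the line
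\[
u_e:N_{S/R}(L)\cong{\det}_RL\longrightarrow M
\]
has the properties required in (1). If $\dim R\leq2$, it is regular at every prime, and (2) follows from Lemma \ref{split}.
\end{proof}

\begin{coro}\label{constant}
Let $R$ be a noetherian algebra of dimension $\leq2$ over a field $k$, and let $l/k$ be a field extension of odd degree. Let $M$ be a unimodular quadratic $R$-module of rank $\geq5$. If the projective quadric of $M$ has a section over $l\otimes_kR$, then it has one over $R$.
\end{coro}
\begin{proof}
A section is an isotropic direct summand of rank one. As $M$ is unimodular, these are the images of the regular isotropic lines. Write $l/k$ as a tower of simple extensions and apply Theorem \ref{main} at each step.
\end{proof}

We also obtain a monic inversion principle.

\begin{coro}
Let $R$ be noetherian of dimension $\leq2$, and let $M$ have polar rank $\geq5$ at every maximal ideal. If $R[t,1/g]\otimes_RM$ is split by $H$ for some monic $g\in R[t]$, then $M$ is split by $H$.
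\end{coro}
\begin{proof}
Choose $i\in\{1,2\}$ so that $f=t^ig+1$ has odd degree. Then $g$ is a unit in $R[t]/(f)$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Embeddings of arbitrary lattices}\label{sec5.2}

For elements $a,c$ of a ring, consider the binary form
\[
\Phi_{a,c}(X,Y)=a^2X^2-cXY+aY^2 .
\]
A direct computation shows that
\begin{equation}\label{cubic}
\Phi_{a,c}(\theta,\theta^2)=c^2\qquad\text{if}\quad\theta^3+a\theta+c=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{dedekind}]
The implication (1) $\Rightarrow$ (2) is \cite[Theorem 1.2]{HLX}. Assume (2). If $v\in F^\times$ is integral over $R$, then $XY+Z^2$ represents $v$ over the integral closure of $R$ in $F$. So it represents $v$ over $R$, and $v\in R$. Thus $R$ is normal.

Suppose that $R$ has a prime $\fp$ of height $\geq2$. Choose $c\in\fp$ nonzero, and let $\fq_1,\dots,\fq_r$ be the primes of height one with $c\in\fq_i\subseteq\fp$; here $r\geq1$. Each $R/\fq_i$ is a noetherian domain which is not a field. So $\kappa(\fq_i)$ has a nontrivial discrete valuation, and hence contains a non-square. By the Chinese remainder theorem in the semilocalization at the $\fq_i$, there are $x,s\in R\setminus\bigcup\fq_i$ such that $-x/s$ is a non-square in every $\kappa(\fq_i)$. Choose $y\in\fp\setminus\bigcup\fq_i$ and put $a=xsy^2\in\fp$. Then $\Phi_{a,c}$ reduces modulo each $\fq_i$ to the anisotropic form $a(aX^2+Y^2)$.

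Let $N=\langle c^2\rangle$, and let $M$ be the free lattice with the form
\[
\Phi_{a,c}(X,Y)+ac^2ZW .
\]
This form is non-degenerate and isotropic over $F$. Suppose that it represents $c^2$ over $R$. Then $\Phi_{a,c}(X,Y)\in c^2R$. By the anisotropy of the reductions,
\[
2\min(\ord_{\fq_i}X,\ord_{\fq_i}Y)=\ord_{\fq_i}\Phi_{a,c}(X,Y)\geq2\ord_{\fq_i}c
\]
for all $i$. Since $R_\fp$ is normal, $X/c$ and $Y/c$ lie in $R_\fp$. Dividing the equation by $c^2$ gives
\[
1=\Phi_{a,c}(X/c,Y/c)+aZW\in\fp R_\fp,
\]
which is absurd. So $N$ does not embed into $M$.

By \eqref{cubic}, the polynomial $T^3+aT+c$ has no root in $R$, and hence none in $F$. It therefore defines a cubic extension of $F$. By \eqref{cubic} again, $N$ embeds into $M$ over the integral closure of $R$ in that extension. This contradicts (2). So $\dim R=1$, and $R$ is a Dedekind domain.
\end{proof}

\subsection{Examples}\label{sec5.3}

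The first three examples justify Remark \ref{sharp}. In all three the module $M$ is unimodular.

\begin{example}\label{ex-dim}
Theorem \ref{main}\,(2) fails in dimension $3$. Let $l$ be a totally real cubic number field, and let
\[
U^2=\PP^2_l\setminus\{x^2+y^2+z^2=0\},\qquad U^1=U^2\cap\{z=0\},\qquad U^0=\{(1:0:0)\}.
\]
The Weil restriction of $U^2$ to $\QQ$ is affine. Over $\overline\QQ$, and also over $\RR$, it is a product of three copies of $U^2$, indexed by the embeddings of $l$. The union of the products $U^i\times U^j\times U^h$ with $i+j+h=3$ is Galois stable. It descends to a reduced affine $\QQ$-scheme $B=\Spec R$ of dimension $3$. The algebra $S=l\otimes_\QQ R$ has the form $R[t]/(f)$ with $f$ monic and cubic.

Let $L$ be the pullback of $\cO(1)$ by the canonical morphism $B_l\to U^2$, and let $P$ be $L$ viewed as an $R$-module of rank $3$. For $n\geq6$ put
\[
M=H(P)\perp\langle1,\dots,1\rangle,\qquad\operatorname{rank}M=n .
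\]
Since $S/R$ is \'etale, $L$ is a direct summand of $S\otimes_RP$. So $S\otimes_RM$ is split by $H(L)$. We claim that $M$ is not split by $H(L')$ for any invertible $R$-module $L'$.

The space $B(\RR)$ is the $3$-skeleton of $(\RR\PP^2)^3$ for the product cell structure. In degrees $\leq3$ its cohomology modulo $2$ agrees with $\mathbb F_2[y_1,y_2,y_3]/(y_1^3,y_2^3,y_3^3)$. The real vector bundle defined by $P$ is a sum of three line bundles with first Stiefel--Whitney classes $y_1,y_2,y_3$. It is isomorphic to a maximal negative definite subbundle of $M$. An isotropic line subbundle $L'$ projects injectively into such a subbundle. So $c=w_1(L')$ would satisfy
\begin{equation}\label{SW}
(y_1+c)(y_2+c)(y_3+c)=0 .
\end{equation}

Consider the morphism of $\QQ$-schemes $U^1\to B_l\to B$ which fills the other two coordinates with the point $U^0$. For the $i$-th real embedding of $l$ it parametrizes the $i$-th coordinate circle of $B(\RR)$. Now $\Pic(U^1)=\ZZ/2$, generated by $\cO(1)$. So $L'$ is trivial on all three circles or on none, and $c$ is $0$ or $y_1+y_2+y_3$. The left-hand side of \eqref{SW} is then $y_1y_2y_3$ or $\sum_{i\neq j}y_i^2y_j$. Both are nonzero, which proves the claim.
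\end{example}

\begin{example}\label{ex-mono}
In dimension $2$ one cannot allow all finite \'etale algebras of odd degree. Let
\[
S=\RR[x_1,x_2,y_1,y_2]/(x_1^2+x_2^2+y_1^2+y_2^2-1,\ 3y_1^2y_2-y_2^3).
\]
Let $G=\ZZ/3$ act by the rotation through $2\pi/3$ in both the $x$-plane and the $y$-plane. No geometric point of $\Spec S$ is fixed. So $S$ is a $G$-Galois algebra over $R=S^G$, which is a finitely generated $\RR$-algebra of dimension $2$. The set $Y$ of real points of $\Spec S$ is a union of three $2$-spheres with a common equator. In particular it is simply connected.

For $n\geq3$, let $V=V_+\perp V_-$ be a real quadratic space of signature $(n-2,2)$. Let $G$ act trivially on $V_+$ and by the rotation through $2\pi/3$ on the negative plane $V_-$. Put $M=(S\otimes_\RR V)^G$. Then $S\otimes_RM\cong S\otimes_\RR V$ is split by $H$.

Suppose that $M$ is split by some $H(L')$. Projecting $L'$ to $V_-$ gives a continuous $G$-equivariant map $Y\to\PP(V_-)\cong\RR/\ZZ$, where a suitable generator $g$ acts on the target by adding $1/3$. Lift this map to $\varphi:Y\to\RR$. The continuous function $\varphi(gy)-\varphi(y)$ has values in $1/3+\ZZ$, so it is a nonzero constant. But its sum over an orbit is zero, a contradiction.
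\end{example}

\begin{example}\label{ex-rank}
Theorem \ref{main}\,(2) fails in ranks $3$ and $4$. Let $l$ be a cubic number field, and let $X=\Spec R$ be the complement in $\PP^2_\QQ$ of the curve defined by the norm form of $l$. This curve is irreducible of degree $3$. All its closed points have degree divisible by $3$, and it has one of degree $3$. So, with $L=\cO(1)|_X$ and $h=c_1(L)$,
\[
\Pic(X)=(\ZZ/3)h,\qquad\operatorname{CH}^2(X)=(\ZZ/3)h^2 .
\]
Over $S=l\otimes_\QQ R$ the module $L$ is free, because the removed curve acquires a linear component. Hence
\[
M_3=H(L)\perp\langle1\rangle\qquad\text{and}\qquad M_4=H(L)\perp H(L)
\]
are split by $H$ over $S$. Their second Chern classes are $-h^2$ and $-2h^2=h^2$.

If $M_3\cong H\perp M'$, then $M'$ has rank one and $c_2(M_3)=0$, which is false. If $M_4\cong H\perp M'$, then $M'$ is generically hyperbolic. Its isotropic directions form an \'etale double cover of the normal scheme $X$ with a rational section, and so with a section. Thus $M'\cong H(L')$ for some $L'$, and $c_2(M_4)=-c_1(L')^2\in\{0,-h^2\}$. This is false as well.
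\end{example}

\begin{example}\label{ex-indef}
The analogue for polynomial rings of Xu's conjecture on indefinite lattices is false. Let $k$ be the fraction field of a discrete valuation ring $A$ containing $1/2$, with uniformizer $\pi$; for instance $k=\QQ$ and $\pi=3$. Over $R=k[t]$, let $N=\langle t^2\rangle$ and let $M$ be the ternary lattice with the form
\[
\Phi(X,Y)+\pi t^2(1-\pi t^2)Z^2,\qquad\Phi=\Phi_{t+\pi,\,t}.
\]
Both $\Phi(1,0)$ and $-\pi t^2(1-\pi t^2)$ are squares in $k(\!(1/t)\!)$. So $M$ is isotropic at the infinite place.

Suppose that $(X,Y,Z)\in R^3$ represents $t^2$. The reduction of $\Phi$ modulo $\pi$ has discriminant $t^2(1-4t)$, so it is anisotropic. For the $\pi$-adic Gauss valuation, the two terms of the form therefore have values $2\min(\ord X,\ord Y)$ and $1+2\ord Z$. These have different parities, and $\ord t^2=0$. Hence $X,Y,Z\in A[t]$.

Setting $t=0$ gives $\pi^2X(0)^2+\pi Y(0)^2=0$, so $t$ divides $X$ and $Y$. Then
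\[
1=\Phi(X/t,Y/t)+\pi(1-\pi t^2)Z^2\in(\pi,t)A[t],
\]
a contradiction. So $N$ does not embed into $M$. As in \S\;\ref{sec5.2}, the polynomial $T^3+(t+\pi)T+t$ defines a cubic extension of $k(t)$, and by \eqref{cubic} $N$ embeds into $M$ over the integral closure of $R$ in it.
\end{example}

\end{document}
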